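# Solvability of the rank two deformed Hermitian Yang–Mills equation is not a cohomological condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** We exhibit a simple rank two bundle on the blow-up of $\mathbb P^2$ and two cohomologous Kähler forms such that the deformed Hermitian Yang–Mills equation is solvable for one form and not for the other. The same holds for the $J$-equation. Hence no stability condition depending on the bundle and the Kähler class can give a global Kobayashi–Hitchin correspondence for $Z$-critical connections. We also prove global uniqueness of solutions in rank two on Kähler surfaces, and find a new obstruction to existence. Finally, we determine the large-volume existence threshold for semistable rank two bundles whose graded object has reduced singularities. It is $\sqrt3/2$ times the Gieseker threshold.

## 1. Introduction

Let $X$ be a compact connected Kähler surface and $E$ a holomorphic bundle of rank two. Write $dd^c=\frac{i}{2\pi}\partial\bar\partial$, and let $F_h$ be $\frac i{2\pi}$ times the Chern curvature of a smooth Hermitian metric $h$. For a Kähler form $\omega$, the deformed Hermitian Yang–Mills (dHYM) equation [CY] and the $J$-equation [Ta] are
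$$\operatorname{Im}\big(e^{-i\vartheta}(\omega+iF_h)^2\big)=0,\qquad c_JF_h^2=\omega\wedge F_h .$$
Here $\vartheta=\arg\int\operatorname{tr}(\omega+iF_h)^2$ and $c_J=[\omega]\cdot c_1(E)/(2\,\mathrm{ch}_2(E))$.

After completing the square, these equations, and all $Z$-critical or $P$-critical equations [DMS, De] with nonzero quadratic term, take the form
$$R_h\wedge R_h=\eta\,\mathrm{Id},\qquad R_h=F_h+\theta\,\mathrm{Id},\tag{MA}$$
with $\theta$ a closed real $(1,1)$-form [Pi, KS]. For dHYM, $\theta=\cot\vartheta\,\omega$ and $\eta=\omega^2/\sin^2\vartheta$. For the $J$-equation, $\theta=-\omega/(2c_J)$ and $\eta=\theta^2$. Put
$$\mathfrak a=\tfrac12c_1(E)+[\theta],\qquad V=\mathfrak a^2-c_2(E)+\tfrac14c_1(E)^2 .$$
A solution forces $\int\eta=V$. We always take $\eta$ to be *admissible*: smooth, positive and of mass $V$. Conformal changes of $h$ show that solvability depends on $\theta$ only through $\mathfrak a$. It is also unchanged if $E$ is tensored by a line bundle while $\mathfrak a$ is kept fixed.

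A metric is *$Z$-positive*, or a subsolution, if
$$Q(\xi):=\tfrac{i}{4\pi}\operatorname{tr}\big(\xi\wedge(R_h\wedge\xi^*+\xi^*\wedge R_h)\big)>0$$
for all nonzero $\xi\in\Lambda^{1,0}\otimes\operatorname{End}E$.

### Previous results

For line bundles, solvability of the $J$-equation and of the supercritical dHYM equation is a numerical condition on cohomology classes [JY, CJY, GC, So]. This condition need not be Bridgeland stability [CS]. In higher rank the following is known.

- Dervan, McCarthy and Sektnan [DMS], following Leung [Le], prove a correspondence at large volume when the graded object of $E$ is locally free.
- Delloque [De] proves a correspondence, and uniqueness, near a given $Z$-positive solution.
- Pingali, Takahashi and Keller–Scarpa [Pi, Ta, KS] obtain necessary conditions in rank two.
- Non-perturbative correspondences hold for certain equivariant bundles on products with $\mathbb P^1$ [Pi, CZ, LS].

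Global correspondences are conjectured in [DMS, Conjecture 1.6] and [KS, §1]. The latter asserts that, for an indecomposable bundle with a $Z$-positive metric, a $Z$-positive solution exists exactly when the bundle is $Z$-stable. More generally, some refinement of Bridgeland stability is expected to characterise existence [CLSY, §1]. Finding a numerical criterion is called the ultimate goal in [De].

### New results

Let $\pi$ be the blow-up of $\mathbb P^2$ at a point, $H$ the pulled-back line class and $D$ the exceptional curve.

**Theorem A.** *Let $E=\pi^*T_{\mathbb P^2}\otimes\mathcal O(2H-2D)$ and $0<r<1/\sqrt5$. The class $r(3H-2D)$ contains Kähler forms $\omega_+$ and $\omega_-$ with the following properties.*

1. *For $\omega_+$, the dHYM equation has a $Z$-positive solution. It satisfies the calibration condition $\operatorname{Re}\big(e^{-i\vartheta}(\omega_++iF_h)^2\big)>0$ of [CZ].*
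2. *For $\omega_-$, there is a $Z$-positive metric, but the dHYM equation has no smooth solution at all.*

*The $J$-equation likewise has a $Z$-positive solution for one Kähler form in this class, and no solution for another.*

The bundle is simple, and $\vartheta\in(\pi/2,\pi)$ tends to $\pi$ as $r\to0$. So the conjectures above fail, and cannot be repaired by a large-phase hypothesis or by any other notion of stability depending only on $(X,E,[\omega])$.

The proof uses a global uniqueness theorem.

**Theorem B.** *If $\mathfrak a^2>0$, any two solutions of (MA) differ by a holomorphic automorphism of $E$. If $\mathfrak a$ is a Kähler class, every solution is $Z$-positive.*

Since $V>0$, the hypothesis $\mathfrak a^2>0$ is automatic when $4c_2(E)\ge c_1(E)^2$.

Theorem A follows from a more precise statement. For $x\ge\tau>0$ put
$$y_\tau(x)=(x-\tau)\sqrt{x(x+2\tau)/3},\qquad \Gamma(\tau)=\max_{x\ge\tau}\,\big(x-y_\tau(x)\big).$$

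**Theorem C.** *Let $E=\pi^*T_{\mathbb P^2}(-1)$ and $\mathfrak a=\kappa H-\tau D$ with $\kappa>\tau>0$, so that $V=\kappa^2-\tau^2-\frac34$.*

1. *Equation (MA) is solvable for some admissible $\eta$ if and only if $\kappa>2\Gamma(\tau)$.*
2. *If $V>0$, $\frac23<\tau<1$ and*
$$\tfrac\kappa2-\tau<(1-\tau)\Big(\sqrt{\kappa^2-\tfrac34}-\tau\Big),$$
*then there is an admissible $\eta$ for which (MA) has no solution.*

The last theorem concerns large volume when the graded object is not locally free. On any compact Kähler surface $(X,\omega)$, consider a locally free extension
$$0\to L\to E\to M\otimes\mathcal I_Z\to0,\tag{1}$$
where $L,M$ are line bundles of equal $\omega$-degree and $Z$ has finite length $\ell\ge1$. Let $\theta_k=k\omega+\theta_0$ and $\eta_k=k^2\omega^2+k\eta'+\eta''$, with $\eta_k$ admissible for large $k$. Put
$$\delta=(c_1(M)+[\theta_0])^2-(c_1(L)+[\theta_0])^2.$$

**Theorem D.** *If $\delta<\sqrt3\,\ell$, then (MA) with data $(\theta_k,\eta_k)$ has no solution for large $k$. If $\delta>\sqrt3\,\ell$ and $Z$ is reduced, it has a solution for all large $k$.*

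Leung's almost Hermite–Einstein equation has this form, with $\delta=2(\chi(X,M)-\chi(X,L))$. Gieseker stability of $E$ means $\delta>2\ell$.

For example, on $\mathbb P^1\times\mathbb P^1$ polarised by $\mathcal O(1,1)$, take $L=\mathcal O(0,8)$, $M=\mathcal O(1,7)$ and eight distinct points. Serre's construction gives a locally free $E$, because $H^2(L\otimes M^{-1})=0$. Here $8\sqrt3<\delta=14<16$. Thus a Gieseker *unstable* bundle has almost Hermite–Einstein metrics for all large $k$.

*Remark.* It follows that the extension from subbundles to saturated subsheaves stated in [Pi] and [KS, Theorem 1.1] needs correction. Their subbundle inequalities are unaffected. The point is that the saturation of $L$ on a resolution has smaller $\mathrm{ch}_2$ than $L$. A quick check is the homogeneous metric on $T_{\mathbb P^2}(-1)$ with $\mathfrak a=\kappa H$. It solves (MA) for $\kappa>\sqrt3/2$, while the subsheaf $\mathcal O$ would require $\kappa>1$.

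All statements concern smooth solutions. We make no claim about weak ones.

## 2. The equation in rank two

In a unitary frame write $R_h=\chi\,\mathrm{Id}+\sum_{j=1}^3P_j\sigma_j$, where the $\sigma_j$ are the Pauli matrices. Then $\chi=\chi_h=\frac12\operatorname{tr}R_h$ is a closed form in $\mathfrak a$, and
$$R_h^2=\Big(\chi^2+\sum P_j^2\Big)\mathrm{Id}+2\sum(\chi\wedge P_j)\sigma_j .$$
So (MA) is equivalent to
$$\chi\wedge P_j=0\quad(j=1,2,3),\qquad \chi^2+\sum P_j^2=\eta.\tag{2}$$
Call $h$ *Einstein* if $\chi_h>0$ and $\chi_h\wedge P_j=0$ for all $j$. This means that $h$ is conformal to a Hermite–Einstein metric for the Kähler form $\chi_h$.

**Lemma 1.** *If $\mathfrak a^2>0$ and $h$ solves (MA), then $\chi$ or $-\chi$ is Kähler.*

*Proof.* On the nonempty open set $\{\chi^2>0\}$ the form $\chi$ is definite and the $P_j$ are primitive. There $P_j^2\le0$, so $\chi^2\ge\eta$. Hence this set is also closed. ∎

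Suppose $\chi>0$. Norm scalar $(1,0)$-forms by $|\xi|^2\chi^2=\frac i\pi\xi\wedge\bar\xi\wedge\chi$. For $\xi=\xi_0+\sum\xi_j\sigma_j$, expansion gives
$$Q(\xi)=\Big(|\xi_0|^2+\sum|\xi_j|^2\Big)\chi^2+2\operatorname{Re}\sum\tfrac i\pi\,\xi_0\wedge\bar\xi_j\wedge P_j.\tag{3}$$
If $h$ is Einstein, let $\pm\lambda_j$, with $\lambda_j\ge0$, be the eigenvalues of $P_j$ relative to $\chi$. Put $|\lambda|^2=\sum\lambda_j^2$. Then
$$R_h^2=(1-|\lambda|^2)\chi^2\,\mathrm{Id},\qquad Q(\xi)\ge\Big[(1-|\lambda|^2)|\xi_0|^2+\sum\big(|\xi_j|-\lambda_j|\xi_0|\big)^2\Big]\chi^2.\tag{4}$$

A solution with $\chi>0$ has $|\lambda|<1$, so it is $Z$-positive (compare [BP]). With Lemma 1, this proves the second assertion of Theorem B. Moreover $R_h$ is Griffiths positive, since $\chi+\sum n_jP_j>0$ for every unit vector $n\in\mathbb R^3$.

## 3. Uniqueness and a variational principle

Along a path of metrics put $A=-h^{-1}\dot h$. Bott–Chern theory [Do] gives a functional $\mathcal E$ with
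$$\dot{\mathcal E}=\tfrac12\int\operatorname{tr}(AR_h^2).$$
Since $\dot R_h=-\frac i{2\pi}\nabla''\nabla'A$, integration by parts and the Bianchi identity give
$$\ddot{\mathcal E}=\tfrac12\int\operatorname{tr}(\dot AR_h^2)-\int Q(\nabla'A).\tag{5}$$
Given a reference metric $h_0$, put $\varphi_h=-\frac12\log\det(h_0^{-1}h)$, so that $\chi_h=\chi_{h_0}+dd^c\varphi_h$. Define
$$\mathcal G(h)=\mathcal E(h)-\int\varphi_h\,\eta .$$

**Proposition 2.** *Let $h_0$ solve (MA), with $\chi_0:=\chi_{h_0}>0$. Then $\mathcal G(h)\le\mathcal G(h_0)$ whenever $\chi_h>0$. If such an $h$ also solves (MA), it differs from $h_0$ by an automorphism.*

We use geodesics of Kähler potentials, as has been done for the Kähler–Yang–Mills equations in [GF, PY]. The metrics along our path need not be $Z$-positive.

*Proof.* **Fixed determinant.** Let $k$ be Einstein and let $A$ be trace-free and self-adjoint. Along $ke^{-tA}$ we have $\dot{\mathcal E}(0)=0$. By (3) with $\xi_0=0$ and (5), $\ddot{\mathcal E}\le0$, with equality only if $A$ is parallel. So Einstein metrics maximise $\mathcal E$ among metrics with the same determinant. Two Einstein metrics with the same determinant differ by a holomorphic automorphism $e^{-A/2}$.

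**Varying determinant.** Put $\varphi=\varphi_h$. By Chen's theorem [Ch], for each $\epsilon>0$ there is a smooth path $\varphi_t$, $0\le t\le1$, from $0$ to $\varphi$ with $\chi_t=\chi_0+dd^c\varphi_t>0$ and
$$(\ddot\varphi_t-|\partial\dot\varphi_t|_{\chi_t}^2)\,\chi_t^2=\epsilon\chi_0^2 .$$

Since $h_0$ is Einstein, $E$ is slope polystable for $\mathfrak a$. By the Donaldson–Uhlenbeck–Yau theorem [Do, UY] there are Einstein metrics $k_t$ with $\varphi_{k_t}=\varphi_t$. They can be chosen smoothly in $t$. If $E$ is stable this follows from the implicit function theorem, and if $E$ is a sum of line bundles the equation is linear.

Let $e(t)=\mathcal E(k_t)$. By (4) and (5),
$$e''(t)\le\int(\ddot\varphi_t-|\partial\dot\varphi_t|^2)(1-|\lambda|^2)\chi_t^2\le\epsilon\,\mathfrak a^2 .$$
By the first step $k_0$ solves (MA), so $e(0)=\mathcal G(h_0)$ and $e'(0)=\int\dot\varphi_0\,\eta$. Also $\dot\varphi_0\le\varphi$, because $\ddot\varphi_t\geq0$. Therefore
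$$\mathcal G(h)\le e(1)-\int\varphi\,\eta\le\mathcal G(h_0)+\tfrac12\epsilon\,\mathfrak a^2 .$$
Letting $\epsilon\to0$ proves the inequality.

**Uniqueness.** If $h$ is a solution, then also $e'(1)=\int\dot\varphi_1\eta$. Hence
$$\int_0^1\!\!\int|\partial\dot\varphi_t|^2_{\chi_t}\,\eta\,dt\le\int_0^1\!\!\int\ddot\varphi_t\,\eta\,dt=e'(1)-e'(0)\le\epsilon\,\mathfrak a^2 .$$
We have $|\xi|^2_{\chi_0}\le|\xi|^2_{\chi_t}\operatorname{tr}_{\chi_0}\chi_t$, and $\int(\operatorname{tr}_{\chi_0}\chi_t)\,\eta\le C\mathfrak a^2$. By Cauchy–Schwarz, $\int|\partial\varphi|_{\chi_0}\eta\le C\sqrt\epsilon$ for every $\epsilon$. So $\varphi$ is constant. Rescale $h$ and apply the first step. ∎

Theorem B follows from Lemma 1 and Proposition 2, after passing to $(E^*,-\theta)$ if $-\mathfrak a$ is Kähler.

## 4. A slope inequality

Proposition 2 gives an obstruction analogous to the slope stability of Ross and Thomas [RT]. Take a sequence (1), now with no condition on degrees and possibly with $Z=\emptyset$. Fix a metric $h$ with $\chi_h>0$. We consider two cases.

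**(I)** $Z=\emptyset$. Let $\tilde X=X$, let $D$ be any effective divisor, and let $\varrho$ be the squared norm of its defining section for some smooth metric. Put $(L',M')=(L,M)$.

**(II)** $Z\ne\emptyset$. Let $\tilde X\to X$ be a sequence of blow-ups with $\mathcal I_Z\mathcal O_{\tilde X}=\mathcal O(-D)$. Let $\varrho$ be the squared norm of $L\to E$, for $h$ and a smooth metric on $L$. Put $(L',M')=(L(D),M(-D))$.

In both cases $0\to L'\to E\to M'\to0$ is an exact sequence of bundles on $\tilde X$. In case (II), comparing second Chern classes gives $D^2=-\ell$.

Put $\mathfrak l=c_1(L')+[\theta]$ and $\mathfrak m=c_1(M')+[\theta]$. Let $\alpha\in\mathfrak l$ and $\gamma\in\mathfrak m$ be the curvatures of the induced metrics plus $\theta$. The diagonal entries of $R_h$ are
$$R_{LL}=\alpha+W,\qquad R_{MM}=\gamma-W,\tag{6}$$
where $W=\frac i{2\pi}\beta^*\wedge\beta\ge0$ and $\beta\in\Omega^{0,1}(\operatorname{Hom}(M',L'))$ is the second fundamental form. Let $S_h$ be $+1$ on $L'$ and $-1$ on its orthogonal complement.

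**Proposition 3.** *Suppose (MA) has a solution. If $a\ge|b|$ and $2\chi_h+(a+b)\,dd^c\log\varrho\ge0$ off $D$, then*
$$\int_0^a\big[(\mathfrak l-xD)^2-V\big]dx+\int_0^b\big[(\mathfrak m-xD)^2-V\big]dx\le0.\tag{7}$$

*Proof.* For $T\ge1$ put
$$g_T=\log(1+T\varrho),\quad\varphi=\tfrac{a+b}2g_T,\quad\psi=\tfrac{a-b}2g_T\ge0,\quad h_T=h\,e^{-\varphi-\psi S_h}.$$
This metric is smooth on $X$, because $\varrho S_h$ and $g_T/\varrho$ are smooth. Since $dd^cg_T\ge\frac{T\varrho}{1+T\varrho}dd^c\log\varrho$, we have $\chi_{h_T}\ge\chi_h/(1+T\varrho)>0$. By Lemma 1 and Proposition 2, $\mathcal G(h_T)$ is bounded above.

Let $\mathcal E_\alpha(u)$ be the functional with $\mathcal E_\alpha(0)=0$ and derivative $\int\dot u\,(\alpha+dd^cu)^2$. Integrate $\dot{\mathcal E}$ first in the direction $\varphi$ and then in the direction $\psi S_h$. On the second segment $W$ becomes $e^{-2t\psi}W$, and $\dot{\mathcal E}=\int\psi\,\chi_{h_T}\wedge(R_{LL}-R_{MM})$. We obtain
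$$\mathcal E(h_T)-\mathcal E(h)=\tfrac12\mathcal E_\alpha(ag_T)+\tfrac12\mathcal E_\gamma(bg_T)+\tfrac12\int\varphi\,(\operatorname{tr}R_h^2-\alpha^2-\gamma^2)+\int(1-e^{-2\psi})W\wedge\chi_{h_T}.$$
The last term is nonnegative. The third is bounded, because the form in brackets has integral zero and $g_T-\log T$ is bounded in $L^1(\tilde X)$. Similarly $\int\varphi\,\eta=\frac{a+b}2V\log T+O(1)$.

It remains to find the slope of $\mathcal E_\alpha(ag_T)$. The form $\Theta=-dd^c\log\varrho$ extends smoothly across $D$ and represents its class. With $p=aT\varrho/(1+T\varrho)$ we have $dd^c(ag_T)=dp\wedge d^c\log\varrho-p\Theta$. Apply Stokes' theorem to the smooth form $(p^2\alpha-\frac23p^3\Theta)\wedge d^c\log\varrho$. This gives
$$T\frac d{dT}\mathcal E_\alpha(ag_T)=\int\Big(p\,\alpha^2-p^2\alpha\wedge\Theta+\tfrac13p^3\Theta^2\Big).$$
As $T\to\infty$, $p\to a$ boundedly almost everywhere. So the right side tends to $\int_0^a(\mathfrak l-xD)^2dx$. The same holds for $\gamma$ and $b$, and (7) follows. ∎

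**Proof of non-existence in Theorem D.** Use case (II) with a fixed metric $h$. The positivity hypotheses hold for large $k$, since $dd^c\log\varrho\ge-C\omega$. The two integrands in (7) are
$$-\tfrac\delta2+\ell(2x-x^2),\qquad\tfrac\delta2-\ell(2x+x^2).$$
For $a=\frac{\sqrt3+1}2$ and $b=\frac{\sqrt3-1}2$, inequality (7) reads $\frac12(\sqrt3\,\ell-\delta)\le0$. ∎

## 5. The blow-up of the plane

### 5.1 Invariant metrics

Let $X$ be the blow-up of $\mathbb P^2$ at $0\in\mathbb C^2$, and let $E=\pi^*T_{\mathbb P^2}(-1)=\pi^*(\mathcal O^3/\mathcal O(-1))$. The group $U(2)$ acts on both. Over $\mathbb C^2\setminus0$, $E$ is the trivial bundle $\mathbb C^2$ with the standard action. The section $z=(z_1,z_2)$ spans the subbundle $L$ in
$$0\to\mathcal O(D)\to E\to\mathcal O(H-D)\to0.\tag{8}$$
Its Euclidean orthogonal complement $L^\perp$ extends to a smooth complement over $X$.

Put $s=|z|^2=e^t$, $\omega_{FS}=dd^ct$ and $\nu=dt\wedge d^ct$. Primes denote $t$-derivatives. Take $\theta=dd^c\phi_0$ on $\mathbb C^2\setminus0$, where $\phi_0=\tau t+(\kappa-\frac12-\tau)\log(1+s)$.

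The stabiliser of $z$ acts on $L$ and $L^\perp$ by different characters. So if $h$ is invariant, $he^{-\phi_0}$ is the Euclidean metric multiplied by $e^{-u(t)}$ on $L$ and by $e^{-v(t)}$ on $L^\perp$. The metric $h$ is smooth on $X$ exactly when
$$\begin{aligned}&u-\tau t,\ \ v-\tau t&&\text{are smooth in } s \text{ at } s=0,\\&u-(\kappa+\tfrac12)t,\ \ v-(\kappa-\tfrac12)t&&\text{are smooth in } 1/s \text{ at } s=\infty.\end{aligned}\tag{9}$$
Define
$$x=\tfrac12(u'+v'),\qquad Y=\tfrac12(u'-v'),\qquad w=e^{v-u},\qquad f=1-Y-w .$$

For the Euclidean metric, $W=\omega_{FS}$ and $\nabla'\beta=0$. Hence in general $W=w\,\omega_{FS}$ and $\nabla'\beta=-2Y\partial t\wedge\beta$. With (6) this gives
$$\chi=x\,\omega_{FS}+x'\nu,\qquad\tfrac12(R_{MM}-R_{LL})=f\,\omega_{FS}-Y'\nu,$$
$$\chi\wedge R_{LM}=0,\qquad R_{LM}\wedge R_{ML}=-4Y^2w\,\nu\wedge\omega_{FS}.$$

An invariant admissible volume form is $\eta=m'\,\nu\wedge\omega_{FS}$, where $m$ is an increasing diffeomorphism from $\{0\le s\le\infty\}$ to $[0,V]$. The coordinate at infinity is $1/s$. Equation (2) becomes
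$$w'=-2Yw,\qquad xY'=fx',\qquad 2xx'-2fY'=m'+4Y^2w.\tag{10}$$
The first two equations imply
$$(xf)'=2xYw,\qquad \big(x(1-Y)\big)'=wx'.\tag{11}$$
Given these two equations and $(x,Y)\to(\tau,0)$ at $-\infty$, the third is equivalent to
$$x^2=\tau^2+m+Y(Y+2f).\tag{12}$$

### 5.2 Proof of Theorem C(1)

Differentiation gives $(y_\tau^2/x)_x=x^2-\tau^2$ and $(y_\tau)_x(\tau)=\tau$. For $x>\tau$ it also gives
$$\frac{x(y_\tau)_x}{y_\tau}=\frac{2x^2+2\tau x-\tau^2}{x^2+\tau x-2\tau^2}>2,\qquad (y_\tau)_{xx}=\frac{2x^3+6\tau x^2+3\tau^2x+\tau^3}{\sqrt3\,(x^2+2\tau x)^{3/2}}>0.\tag{13}$$

**Necessity.** Apply case (I) of Proposition 3 to (8). Here
$$\mathfrak l=(\kappa-\tfrac12)H-(\tau-1)D,\qquad\mathfrak m=(\kappa+\tfrac12)H-(\tau+1)D.$$
For numbers $\tau<x<\kappa$ and $n\ge0$, take $a=x-\tau+n$ and $b=x-\tau-n$. Since $\kappa H-xD$ is Kähler, a suitable metric on $\mathcal O(D)$ satisfies the positivity hypothesis. Inequality (7) becomes
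$$(2x-\kappa)n-xn^2\le y_\tau(x)^2/x .$$
Maximising over $n\ge 0$ gives $x-y_\tau(x)\le\kappa/2$ on $[\tau,\kappa]$. In particular $y_\tau(\kappa)\ge\kappa/2$, so $(y_\tau)_x>1$ on $[\kappa,\infty)$ by (13). Thus $\kappa\ge2\Gamma(\tau)$.

The inequality is strict. Indeed, $E$ is simple. After a small closed perturbation of $\theta$, the implicit function theorem therefore gives a nearby Einstein metric with the same determinant. By (4), it solves (MA) for a nearby positive volume form. So $\kappa$ can be decreased slightly.

**Sufficiency.** We look for a smooth function $y$ on $[\tau,\kappa]$ such that

- (a) $y_{xx}>0$, $y(\tau)=0$, $y_x(\tau)>0$, $y(\kappa)=\kappa/2$ and $y_x(\kappa)=1$;
- (b) $\tau y_{xx}=2y_x(1-y_x)$ at $x=\tau$;
- (c) $(y_x-y/x)^2+yy_{xx}<x^2$ on $[\tau,\kappa]$.

Given such a function, put
$$Y=y/x,\qquad w=1-y_x,\qquad m=x^2-\tau^2-(y^2/x)_x,$$
and define $x(t)$ by $x'=2Yw/y_{xx}$. Then (12) and (10) hold. Condition (c) says $m_x>0$, and $m(\tau)=0$, $m(\kappa)=V$.

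By (a) and (b), $2Yw/y_{xx}$ is positive on $(\tau,\kappa)$ and vanishes at the endpoints with derivatives $1$ and $-1$. So $x$ is a diffeomorphism from $\{0\le s\le\infty\}$ to $[\tau,\kappa]$. Choose $u,v$ with $u'=x+Y$ and $v=u+\log w$. They satisfy (9), and we obtain a smooth solution with admissible $\eta$.

To construct $y$, use $\kappa>2\Gamma(\tau)$ to choose $c\in(0,1)$ with
$$\max_{[\tau,\kappa]}\,(x-cy_\tau)=\kappa/2.$$
The maximum point $x_c$ is not $\tau$, because $\tau\le\Gamma(\tau)<\kappa/2$. It is not $\kappa$, because $cy_\tau(\kappa)=\kappa/2$ would force $c(y_\tau)_x(\kappa)>1$ by (13). Therefore
$$y^0=cy_\tau\ \text{ on }[\tau,x_c],\qquad y^0=x-\kappa/2\ \text{ on }[x_c,\kappa]$$
is convex and $C^1$, with the boundary values required in (a).

This function satisfies (c) on each closed piece. On the first, $m=(1-c^2)(x^2-\tau^2)$. On the second, (c) reads $\kappa/(2x)<x$. This holds at $x_c$ by the first piece, hence beyond $x_c$.

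For small $\epsilon$, choose a smooth positive function $q_\epsilon$ with these properties:

- $q_\epsilon$ is bounded uniformly in $\epsilon$ and tends to $y^0_{xx}$ in $L^1$;
- $q_\epsilon(\tau)=2c(1-c\tau)$, and $q_\epsilon\le y^0_{xx}+\epsilon$ outside $[\tau,\tau+\epsilon]$;
- $q_\epsilon$ and $y^0_{xx}$ have the same integrals against $1$ and $x$.

The last condition is arranged by adding small multiples of two fixed bump functions supported in $(\tau,x_c)$.

Let $y_{xx}=q_\epsilon$, $y(\tau)=0$ and $y_x(\tau)=c\tau$. Then (a) and (b) hold. Condition (c) holds for small $\epsilon$, since $y\to y^0$ in $C^1$ and $y=O(\epsilon)$ on $[\tau,\tau+\epsilon]$. ∎

### 5.3 Proof of Theorem C(2)

Put $g=x-f$ and $N=m'+4Y^2w$.

**Lemma 4.** *Consider a solution of (10) with $m',Y,f,w>0$, and with $g>\frac23Y$ near $t=-\infty$. Then everywhere*
$$g>\tfrac23Y,\qquad Y'<\frac N{4g},\qquad (Y^2)'<\tfrac34m'+3wY^2 .$$

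*Proof.* While $g>0$, (10) gives
$$x'+Y'=\frac N{2g},\qquad Y'=\frac{fN}{2g(x+f)}<\frac N{4g},\qquad g'=\frac N{2g}-2Yw .$$
So $(g-\frac23Y)'>N/(3g)-2Yw$. At a first zero of $g-\frac23Y$, the right side would equal $m'/(2Y)>0$, which is impossible. The last inequality follows from the first two. ∎

The next estimate is the source of the dependence on $\eta$.

**Lemma 5.** *Let $\frac23<\tau<1$. There are constants $C$ and $0<\sigma<1$, depending only on $\tau$, such that every smooth invariant solution on $X$ satisfies $Y,f>0$, $w(-\infty)>1-\tau$ and*
$$Y(t)^2\le C\int_{-\infty}^te^{\sigma(t-t')}\,dm(t').\tag{14}$$

*Proof.* By Lemma 1, $x>0$ and $x'>0$. By (9), $Y=O(e^t)$ at $-\infty$, while $Y\to\frac12$ and $w\to0$ at $+\infty$.

The pair $(Y,xf)$ solves a homogeneous linear system, by (10) and (11), so it never vanishes. Hence
$$(xfY)'=2xwY^2+x'f^2>0 .$$
Since $xfY\to0$ at $-\infty$, we get $xfY>0$, and therefore $Y,f>0$. In particular $Y,w<1$ and $w$ decreases.

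By (10), $2x'(x^2-f^2)/x=N\ge m'$. Near $-\infty$ both $x'$ and $m'$ are comparable to $e^t$, so $g(-\infty)>0$. This says $w(-\infty)>1-\tau$, and it shows that Lemma 4 applies.

Fix $w_1\in(1-\tau,\frac13)$. Put $c=w_1-(1-\tau)$ and $\sigma=3w_1$. Let $t_0\ge-\infty$ be the infimum of the times at which $w\le w_1$.

For $t\le t_0$ we have $g=(x-\tau)+Y+w-(1-\tau)\ge c$. So $Y'\le(m'-2Yw')/(4c)$, that is,
$$(Ye^{w/2c})'\le e^{w/2c}\,m'/(4c).$$
Thus $Y^2\le Y\le Cm$ for $t\le t_0$.

For $t\ge t_0$, Lemma 4 gives $(Y^2)'\le m'+\sigma Y^2$. Integrating from $t_0$ proves (14). If $t_0=-\infty$, the boundary term vanishes because $Y^2e^{-\sigma t}\to0$. ∎

Now take a smooth function $j\ge0$ supported in $(0,1)$ with integral one. Define an admissible volume form by
$$m'=\epsilon\,\frac{e^t}{(1+e^t)^2}+\frac{V-\epsilon}{\epsilon}\,j(t/\epsilon).$$
Suppose (MA) has a solution. Since $E$ is simple, Theorem B shows that it is unique up to scale. As $U(2)$ is compact, the solution is invariant.

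By (14) and $\sigma<1$, we have $Y^2\le C\epsilon e^t$ for $t\le0$. So $\int_{-\infty}^\epsilon Y\,dt\le C\sqrt\epsilon$. At time $t=\epsilon$, (10) and (12) give
$$w(\epsilon)\ge(1-\tau)e^{-C\sqrt\epsilon},\qquad x(\epsilon)^2\ge\tau^2+V-\epsilon=\kappa^2-\tfrac34-\epsilon .$$
Integrating the second identity in (11), we find
$$\frac\kappa2-\tau=\int_{-\infty}^\infty wx'\,dt\ \ge\ (1-\tau)e^{-C\sqrt\epsilon}\Big(\sqrt{\kappa^2-\tfrac34-\epsilon}-\tau\Big).$$
For small $\epsilon$ this contradicts the hypothesis. ∎

### 5.4 Proof of Theorem A

The bundle of Theorem A is a twist of $\pi^*T_{\mathbb P^2}(-1)$, with $c_1=7H-4D$ and $2\,\mathrm{ch}_2=15$. For $[\omega]=r(3H-2D)$,
$$\vartheta=\arg(10r^2-15+26ri)\in(\pi/2,\pi).$$
In both equations $[\theta]=-\mu(3H-2D)$. Here $\mu=(15-10r^2)/26$ for dHYM and $\mu=15/26$ for the $J$-equation. Thus
$$\tau=2-2\mu\in[\tfrac{11}{13},1),\qquad\kappa=\tfrac12(1+3\tau),\qquad\tfrac\kappa2-\tau=\tfrac14(1-\tau).$$

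For $a\ge0$ we have $y_\tau(\tau+a)\ge a(\tau+a/2)$. Hence
$$\Gamma(\tau)\le\tau+\tfrac12(1-\tau)^2<\tfrac\kappa2,$$
and Theorem C(1) gives an admissible $\eta_+$ with a solution. Also
$$\kappa^2-\tfrac34-(\tau+\tfrac14)^2=\tfrac54\tau^2+\tau-\tfrac9{16}>0,$$
so Theorem C(2) gives an admissible $\eta_-$ without one.

In both equations $\eta$ is a cohomological constant times $\omega^2$. By Yau's theorem [Ya], there are Kähler forms $\omega_\pm$ in the given class realising $\eta_\pm$.

The solution for $\omega_+$ is $Z$-positive by Theorem B. The two twisting forms $\theta_\pm$ are cohomologous. So a conformal multiple of this solution has the same $R_h$ for $\theta_-$, and is $Z$-positive for $\omega_-$.

Finally, a dHYM solution satisfies
$$\sin\vartheta\,\operatorname{Re}\big(e^{-i\vartheta}(\omega+iF_h)^2\big)=2\omega\wedge F_h=2\omega\wedge R_h-2\cot\vartheta\,\omega^2 .$$
This is positive, since $R_h$ is Griffiths positive and $\cot\vartheta<0$. ∎

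## 6. Existence at large volume

We prove the second half of Theorem D by gluing in nonlinear instantons, in the manner of Taubes [Tb].

### 6.1 The instantons

We use the ansatz of §5.1 on the trivial bundle over $\mathbb C^2$, with coordinate $\zeta$ and $s=|\zeta|^2$. Let $\omega_0=dd^cs$. Trivialise $L$ by the section $\zeta$, and the quotient $M$ by $\xi\mapsto\zeta_1\xi_2-\zeta_2\xi_1$.

**Lemma 6.** *There is a smooth family of metrics $\mathbf h_\Lambda$, $\Lambda>0$, solving $(F+\omega_0)^2=\omega_0^2\,\mathrm{Id}$ on $\mathbb C^2$ with $\chi>0$, such that:*

1. *The squared norms of the two trivialisations are smooth positive functions of $1/s$ at infinity, and their ratio tends to $\Lambda$. In particular $\beta=O(|\zeta|^{-3})$ and $F=O(|\zeta|^{-4})$, with corresponding decay of derivatives.*
2. *A Hermitian solution of the linearised equation with $|A|+|\zeta||\nabla A|=O(|\zeta|^{-3/2})$ at infinity vanishes.*
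3. *The integral $I(\Lambda)=\int\chi\wedge W$ is finite. It tends to $\infty$ as $\Lambda\to\infty$, and $\limsup_{\Lambda\to0}I(\Lambda)\le\sqrt3/4$.*

*Proof.* We solve (10) with $\tau=0$ and $m=s^2$, and multiply the resulting metric by $e^s$.

**Near the origin.** Allow $m=\mu s^2$ with $\mu\ge0$. Define $x$ by (12) and put $w=1-Y-f$. Then (10) is equivalent to
$$Y'=Kf,\qquad f'=-Kf+2Yw,\qquad K=\frac{m'+4Y^2w}{2(x^2-f^2)},$$
and $K=x'/x$. With $Y=sB_1$ and $f=s(B_1+B_2)$, this becomes
$$B_1'=-B_1+K(B_1+B_2),\qquad B_2'=-B_2-2K(B_1+B_2)+2B_1w,$$
where $K=(\mu+2B_1^2w)/(\mu+2B_1^2-B_2^2)$.

At $s=0$, each $(b,0)$ with $\mu+2b^2>0$ is a rest point with eigenvalues $0$ and $-3$. Substitute $(B_1,B_2)=(b,0)+sU$ and adjoin $s'=s$. The new system has a hyperbolic rest point with eigenvalues $1,-1,-4$. Its unstable manifold gives the unique solution smooth in $s$ with initial value $(b,0)$. This solution depends smoothly on $(b,\mu)$.

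Take $\mu=1$ and $b>0$, and normalise $u=v=0$ at the origin. The metric $e^{-v}(\mathrm{Id}+(w-1)\zeta\zeta^*/s)$ is smooth there. Initially $g/s\to\sqrt{1+3b^2}-b>\frac23b$. By (10), (11) and Lemma 4, the inequalities $Y,f,w>0$ and $g>\frac23Y$ persist, and $Y$ increases. So the solution is global, $\chi>0$ and $w\to0$. By (12), $s\le x\le s+1$.

**At infinity.** Put $\hat I=x(1-Y)$ and $\hat w=s^2w$. Both increase, since
$$\hat I'=wx',\qquad(\log\hat w)'=2\hat I/x.$$
Suppose $w\le\epsilon\le\frac14$ at $s=s_0$. Beyond $s_0$ we have $\hat I\le\hat I(s_0)+x/4$, so $Y\ge\frac34-\hat I(s_0)/s$. Hence $w\le C\epsilon(1+s)^{-3/2}$. Integration gives finite limits
$$I:=\lim\hat I\le\hat I(s_0)+C\epsilon,\qquad\Lambda:=\lim\hat w\le C\epsilon,\tag{15}$$
where $C$ depends only on upper bounds for $s_0$ and $\hat I(s_0)$. Note that $I=\int wx'dt=\int\chi\wedge W$.

Let $q=1/s$ and $\hat x=qx$. Near $q=0$, (12) expresses $\hat x=1+O(q^2)$ as a smooth function of $(q,\hat I,\hat w)$. The same is then true of $K$. The system
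$$\frac{d\hat I}{dq}=-K\hat x\hat w,\qquad\frac{d\hat w}{dq}=-\frac{2\hat I\hat w}{\hat x}$$
is regular at $q=0$. So $u-s-t$ and $v-s+t$ are smooth in $(q,b)$ there. These are minus the logarithms of the two squared norms, which proves (1).

**The linearised equation.** Pair it with $A$ and integrate by parts over a ball, as in (5). The boundary term tends to zero with growing radius, so $\int Q(\nabla'A)=0$. By (4), $A$ is parallel, hence zero. This proves (2).

**Dependence on $b$.** As $b\to0$, the solution converges locally to $Y=0$, $w=1$, $x=s$. By monotonicity of $\hat I$ and $\hat w$, both $I$ and $\Lambda$ tend to $\infty$.

As $b\to\infty$, rescaling $s$ changes the parameters $(b,1)$ to $(1,b^{-2})$. For parameters $(1,0)$ the solution is
$$x=\tfrac{\sqrt3}2p,\qquad Y=f=\tfrac12p,\qquad w=1-p,\qquad p=\frac{2s}{1+2s}.$$
It has $\hat I<\sqrt3/4$ and $w\to0$. So for each $\epsilon$ and all large $b$, there is $s_0\le1$ with $w(s_0)\le\epsilon$ and $\hat I(s_0)<\sqrt3/4$. By (15), $\Lambda\to0$ and $\limsup I\le\sqrt3/4$.

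Finally, $d\Lambda/db\ne0$. Otherwise $\operatorname{diag}(\partial_bu,\partial_bv)$, minus a constant multiple of the identity, would be an $O(1/s)$ solution of the linearised equation. It is nonzero because $w=1-2bs+O(s^2)$, contradicting (2). So $b\mapsto\Lambda$ is a diffeomorphism of $(0,\infty)$, and (3) follows. ∎

### 6.2 Gluing

Let $Z=\{p_1,\dots,p_\ell\}$, $\delta>\sqrt3\ell$ and $\varepsilon=k^{-1/2}$. The equation is $\mathcal N(h)=0$, where
$$\mathcal N(h)=\varepsilon^2\frac{R_h^2-\eta_k}{\omega^2}=\frac{2\omega\wedge(F_h+\theta_0)-\eta'+\varepsilon^2\big((F_h+\theta_0)^2-\eta''\big)}{\omega^2}.$$

**Step 1: approximate solutions.** Since the degrees agree and $\eta_k$ is admissible, there are metrics $h_L,h_M$ that both satisfy $2\omega\wedge(F+\theta_0)=\eta'$.

Near $p_i$ choose coordinates $z$ with $\omega=dd^c|z|^2+O(|z|)$. Choose holomorphic frames in which the maps in (1) are $1\mapsto z$ and $\xi\mapsto z_1\xi_2-z_2\xi_1$. Fix a smooth splitting $E=L\oplus M$ off $Z$ that is Euclidean near each $p_i$.

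For a parameter $\lambda>0$, put $\Lambda_i=\lambda\,h_L(p_i)/h_M(p_i)$, computed in these frames. By Lemma 6(3), we can fix $0<\lambda_-<\lambda_+$ such that
$$4\sum_iI(\Lambda_i)-\delta\quad\text{is negative at }\lambda_-\text{ and positive at }\lambda_+.\tag{16}$$
All estimates below are uniform for $\lambda\in[\lambda_-,\lambda_+]$.

Pull back $\mathbf h_{\Lambda_i}$ by $\zeta=z/\varepsilon$. By the choice of $\Lambda_i$, a constant multiple of this metric differs from $\lambda\varepsilon^4h_L\oplus h_M$, on each summand, by a factor
$$\exp\big(a_1(z/\varepsilon)+a_2(z)\big).$$
Here $a_1(\zeta)=O(|\zeta|^{-2})$ at infinity, and $a_2$ is smooth with $a_2(0)=0$.

Fix a small $r_0$ and a cut-off $j$ equal to $1$ on the unit ball and $0$ outside the ball of radius $2$. Define $h_\varepsilon$ by using instead the factor
$$\exp\big(j(z/r_0)a_1(z/\varepsilon)+j(z/\varepsilon)a_2(z)\big).$$
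This metric is smooth on $X$, since it is the model on $|z|\le\varepsilon$.

Put $\rho=\varepsilon+\operatorname{dist}(\cdot,Z)$. For $\varepsilon\le|z|\le r_0$ we have $|\beta|\le C\varepsilon^2\rho^{-3}$. In unitary frames adapted to the splitting,
$$F_{h_\varepsilon}=F_{\rm model}+\operatorname{diag}(F_{h_L},F_{h_M})+O(\varepsilon^2\rho^{-3}),\qquad F_{\rm model}=O(\varepsilon^2\rho^{-4}).$$
Outside the balls $|z|\le r_0$, the curvature is $\operatorname{diag}(F_{h_L},F_{h_M})+O(\varepsilon^2)$. The model satisfies $2\,dd^c|z|^2\wedge F+\varepsilon^2F^2=0$. Consequently $\mathcal N(h_\varepsilon)=O(\varepsilon^2\rho^{-3})$ everywhere, with corresponding derivative bounds.

Let $\|A\|_{n,\sigma}$ be the supremum over $p$ of $\rho(p)^\sigma$ times the $C^{n,1/2}$ norm of $A$ on a fixed small ball about $p$ in the metric $\rho(p)^{-2}\omega$. The Chern connections of $h_\varepsilon$ have uniformly bounded geometry on these balls. We have shown
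$$\|\mathcal N(h_\varepsilon)\|_{0,7/2}\le C\varepsilon^2.\tag{17}$$

**Step 2: the linear estimate.** For $h_\varepsilon$-Hermitian $A$, put
$$\Phi(A)=e^{-A/2}\,\mathcal N(h_\varepsilon e^{-A})\,e^{A/2},$$
which is again $h_\varepsilon$-Hermitian. Let $\mathcal L=d\Phi(0)$.

The form $\varepsilon^2R_{h_\varepsilon}$ is uniformly close to its model value near $Z$, and to $\omega\,\mathrm{Id}$ elsewhere. The models are uniformly $Z$-positive, by (4) and Lemma 6(1). So $\mathcal L$ is uniformly strongly elliptic and has index zero.

Fix a nonzero bump function $\psi\ge0$ supported away from the gluing balls. Let $S=\operatorname{diag}(1,-1)$. Restrict to $A$ satisfying
$$\int\psi\operatorname{tr}A\;\omega^2=\int\psi\operatorname{tr}(SA)\,\omega^2=0.$$
We claim that, for small $\varepsilon$ and real constants $c_0,c_1$,
$$\|A\|_{2,3/2}+|c_0|+|c_1|\le C\,\|\mathcal LA-c_0\mathrm{Id}-c_1\psi S\|_{0,7/2}.\tag{18}$$

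If not, take a sequence $\varepsilon\to0$, with $\lambda$ convergent, along which the left side is $1$ and the norm on the right tends to $0$.

Away from $Z$, $\mathcal L$ converges to a constant multiple of the connection Laplacian of $\operatorname{End}(L\oplus M)$. A subsequential limit of $A$ is $O(\operatorname{dist}(\cdot,Z)^{-3/2})$, so its singularities are removable in real dimension four. Pairing the limiting equation with the parallel sections $\mathrm{Id}$ and $S$ shows that $c_0,c_1\to0$. The limit of $A$ is then parallel. As $\delta\ne0$, we have $L\not\cong M$, so this limit lies in the span of $\mathrm{Id}$ and $S$. It vanishes by the normalisation.

Schauder estimates now give points $q$, with $\rho(q)\to0$, at which $\rho^{3/2}|A|$ is bounded below. Rescale distances by $\rho(q)^{-1}$ and $A$ by $\rho(q)^{3/2}$, and pass to a subsequence. There are two cases.

- If $\rho(q)/\varepsilon\to\infty$, the limit is a nonzero harmonic matrix function on $\mathbb C^2\setminus0$ bounded by $C|z|^{-3/2}$. It extends across $0$ and decays at infinity, which is impossible.
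- If $\rho(q)/\varepsilon$ is bounded, the limit is a nonzero solution of the linearised equation on a model. This contradicts Lemma 6(2).

This proves (18). The operator $(A,c_0,c_1)\mapsto\mathcal LA-c_0\mathrm{Id}-c_1\psi S$ has index zero, so it has a uniformly bounded inverse.

**Step 3: the nonlinear problem.** On the rescaled balls, $\rho^2\Phi$ is a smooth function of the 2-jet of $A$ with uniformly bounded coefficients, because $\varepsilon\le\rho$. So the remainder $\mathcal R(A)=\Phi(A)-\Phi(0)-\mathcal LA$ satisfies
$$\|\mathcal R(A)-\mathcal R(\tilde A)\|_{0,7/2}\le C\varepsilon^{-3/2}\big(\|A\|_{2,3/2}+\|\tilde A\|_{2,3/2}\big)\|A-\tilde A\|_{2,3/2}$$
when $A$ and $\tilde A$ have norm at most $\varepsilon^{3/2}$. By (17), (18) and the contraction principle, we can solve
$$\Phi(A)=c_0\mathrm{Id}+c_1\psi S,\qquad\|A\|_{2,3/2}\le C\varepsilon^2,$$
continuously in $\lambda$. Integrating the trace gives $c_0=0$.

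**Step 4: removing the obstruction.** Let $h=h_\varepsilon e^{-A}$. Pair $\mathcal N(h)$ with $S_h$. On the blow-up of $Z$, (6) and $\mathfrak a\cdot(\mathfrak m-\mathfrak l)=\delta/2$ give
$$\int\operatorname{tr}(S_h\mathcal N(h))\,\omega^2=2\varepsilon^2\int\chi_h\wedge(\alpha-\gamma+2W)=\varepsilon^2\Big(4\int\chi_h\wedge W-\delta\Big).$$
The left side equals $c_1\big(2\int\psi\,\omega^2+o(1)\big)$, so it has the sign of $c_1$.

Fix $T>1$. On $|z|\le T\varepsilon$, the rescaled metrics converge in $C^2$ to the models. The forms $W$ are dominated there by the integrable function $C|\zeta|^{-2}$.

Outside these balls, $|\chi_h|\le C\varepsilon^{-2}$ and
$$|\beta_h|\le C(|\beta_{h_\varepsilon}|+|\nabla A|)\le C\varepsilon^2\rho^{-3}.$$
This region therefore contributes $O(T^{-2})$ to $\int\chi_h\wedge W$. Letting $\varepsilon\to0$ and then $T\to\infty$, we get
$$\int\chi_h\wedge W\longrightarrow\sum_iI(\Lambda_i).$$

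By (16), for every small $\varepsilon$ the constant $c_1$ changes sign on $[\lambda_-,\lambda_+]$. At a zero of $c_1$, the metric $h$ solves (MA). It is smooth by elliptic regularity. This completes the proof of Theorem D. ∎

## References

[BP] A. Ballal, V. Pingali, *Positivity properties of the vector bundle Monge–Ampère equation*, arXiv:2409.00321.

[Ch] X. X. Chen, *The space of Kähler metrics*, J. Differential Geom. 56 (2000).

[CJY] T. Collins, A. Jacob, S.-T. Yau, *(1,1) forms with specified Lagrangian phase: a priori estimates and algebraic obstructions*, Camb. J. Math. 8 (2020).

[CLSY] T. Collins, J. Lo, Y. Shi, S.-T. Yau, *Stability of the tangent bundle on del Pezzo surfaces*, arXiv:2611.19797.

[CS] T. Collins, Y. Shi, *Stability and the deformed Hermitian–Yang–Mills equation*, Surveys in Differential Geometry 2019.

[CY] T. Collins, S.-T. Yau, *Moment maps, nonlinear PDE, and stability in mirror symmetry*, arXiv:1811.04824.

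[CZ] T. Collins, Y. Zhang, *The deformed vortex equations and equivariant stability conditions*, arXiv:2607.17459.

[De] R. Delloque, *Perturbations of a vector bundle whose curvature form solves a polynomial equation*, arXiv preprint, July 2025.

[DMS] R. Dervan, J. McCarthy, L. Sektnan, *Z-critical connections and Bridgeland stability conditions*, arXiv:2012.10426.

[Do] S. Donaldson, *Anti self-dual Yang–Mills connections over complex algebraic surfaces and stable vector bundles*, Proc. London Math. Soc. 50 (1985).

[GC] G. Chen, *The J-equation and the supercritical deformed Hermitian–Yang–Mills equation*, Invent. Math. 225 (2021).

[GF] M. García-Fernández, *Coupled equations for Kähler metrics and Yang–Mills connections*, thesis, arXiv:1102.0985.

[JY] A. Jacob, S.-T. Yau, *A special Lagrangian type equation for holomorphic line bundles*, arXiv:1411.7457.

[KS] J. Keller, C. Scarpa, *Z-critical equations for holomorphic vector bundles on Kähler surfaces*, arXiv:2405.03312.

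[Le] N. C. Leung, *Einstein type metrics and stability on vector bundles*, J. Differential Geom. 45 (1997).

[LS] Y. Li, H.-Y. Sun, *A three-block higher-rank deformed Hermitian–Yang–Mills correspondence on $\mathbb P^1\times\mathbb P^1$*, arXiv:2610.18788.

[Pi] V. Pingali, *A vector bundle version of the Monge–Ampère equation*, arXiv:1804.03934.

[PY] V. Pingali, C. Yao, *Uniqueness for the Kähler–Yang–Mills equations*, arXiv:2608.24532.

[RT] J. Ross, R. Thomas, *An obstruction to the existence of constant scalar curvature Kähler metrics*, J. Differential Geom. 72 (2006).

[So] J. Song, *Nakai–Moishezon criterions for complex Hessian equations*, arXiv preprint, 2020.

[Ta] R. Takahashi, *J-equation on holomorphic vector bundles*, arXiv:2112.00550.

[Tb] C. Taubes, *Self-dual Yang–Mills connections on non-self-dual 4-manifolds*, J. Differential Geom. 17 (1982).

[UY] K. Uhlenbeck, S.-T. Yau, *On the existence of Hermitian–Yang–Mills connections in stable vector bundles*, Comm. Pure Appl. Math. 39 (1986).

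[Ya] S.-T. Yau, *On the Ricci curvature of a compact Kähler manifold and the complex Monge–Ampère equation, I*, Comm. Pure Appl. Math. 31 (1978).
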